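\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\fn{\mathfrak n}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cK{\mathcal K}
\newcommand\cZ{\mathcal Z}
\newcommand\bO{\mathbf O}
\newcommand\bX{\overline X}
\newcommand\eps{\varepsilon}
\newcommand\pa{\partial}
\newcommand\rel{\mathrm{rel}}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\str{str}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\sign{sign}
\DeclareMathOperator\pr{pr}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\SO{SO}
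\DeclareMathOperator\Spin{Spin}

\begin{document}

\title[Torsion of hyperbolic manifolds with cusps]{A short proof of the M\"uller--Rochon torsion formula for hyperbolic manifolds with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of M\"uller and Rochon which compares the analytic and Reidemeister torsions of an odd-dimensional hyperbolic manifold with cusps, for strongly acyclic coefficients. An estimate for Riemann sums takes the place of the surgery calculus.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a flat Hermitian vector bundle $E$ over a closed oriented Riemannian manifold $M$ of odd dimension. From the zeta functions $\zeta_q$ of the Hodge Laplacians, Ray and Singer \cite{RS} formed the analytic torsion
\[
\log T(M;E)=\frac12\sum_q(-1)^qq\,\zeta_q'(0).
\]
If the holonomy of $E$ is unimodular, each graded basis $\mu$ of $H^*(M;E)$ also determines a Reidemeister torsion $\tau(M,E,\mu)>0$. The theorem of Cheeger \cite{Ch} and M\"uller \cite{Mu78}, in the unimodular form of \cite{Mu93}, states that
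\begin{equation}\label{CM}
\log T(M;E)=\log\tau(M,E,\mu)+\sum_q(-1)^q\log\vol(\mu^q),
\end{equation}
where $\vol(\mu^q)^2$ is the $L^2$ Gram determinant of the harmonic representatives of $\mu^q$. This identity gives spectral access to torsion in the cohomology of cocompact arithmetic groups \cite{BV}, and one wants the same access for lattices with cusps.

Let $d=2n+1\ge3$, and let $(G,K)$ be $(\SO_0(d,1),\SO(d))$ or $(\Spin(d,1),\Spin(d))$, with Cartan involution $\vartheta$. Let $\Gamma\subset G$ be a torsion free non-uniform lattice. Write $X=\Gamma\backslash G/K$ for the associated hyperbolic manifold, $\bX$ for its Borel--Serre compactification, and $Z=\pa\bX$. Fix an irreducible finite dimensional complex representation $(\varrho,V)$ of $G$ with
\begin{equation}\label{hyp}
\varrho\circ\vartheta\not\cong\varrho .
\end{equation}
It defines a unimodular flat bundle $E\to X$ with a canonical metric $h_E$. The analytic torsion $T(X;E,g_X,h_E)$ is defined as in the closed case, except that each heat trace is replaced by a regularized trace \cite{MP}. This is the constant term, as $S\to\infty$, of the integral of the pointwise trace over the truncation of $X$ at height $e^S$.

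Several comparisons with Reidemeister torsion are known for manifolds with cusps. In dimension three, Calegari and Venkatesh \cite{CV} and Raimbault \cite{Ra} compared $X$ with its truncations. Vertman \cite{Ve} treated unitary coefficients by computing the torsion of a model cusp. Albin, Rochon and Sher \cite{ARS1,ARS2} developed a calculus for the degeneration of closed manifolds to manifolds with cusps. For the bundles above, Pfaff \cite{Pf} proved a formula in which the analytic torsion of the cusps is left unevaluated. The following explicit formula was then obtained by M\"uller and Rochon \cite[Theorem~1.1]{MR}. In it, $\mu_Z$ is an orthonormal basis of $H^*(Z;E)$, and $\mu_X$ is the basis of $H^*(\bX;E)$ that it induces, as described in \S\ref{s:double}.

\begin{theorem}\label{main}
Suppose that \eqref{hyp} and Assumption~\ref{ass} hold. Let $\kappa$ be the number of components of $Z$ with non-zero cohomology with coefficients in $E$. Then
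\begin{equation}\label{formula}
\log T(X;E,g_X,h_E)=\log\tau(\bX,E,\mu_X)-\frac12\log\tau(Z,E,\mu_Z)-\kappa\,c_\varrho ,
\end{equation}
where $c_\varrho=\frac12(\alpha_\varrho+\beta_\varrho)$ is given by \eqref{alpha} and \eqref{beta}. Moreover, $\tau(Z,E,\mu_Z)=1$.
\end{theorem}

\begin{remark}
The last assertion is stated in \cite{MR} for odd $n$. The proof below covers every $n$.
\end{remark}

Our purpose is to give a simpler proof. We keep the outline of \cite{MR}, which goes back to \cite{ARS1,ARS2}: double $\bX$, let the metric degenerate along $Z$, exclude small eigenvalues by counting dimensions, and pass to the limit in \eqref{CM}. In \cite{MR} the limit is taken using the uniform constructions of the resolvent and heat kernel in \cite{ARS1}, a parity argument for the resulting expansions, and the lower order terms in polyhomogeneous expansions of harmonic forms. None of these is needed here.

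The main point is Lemma~\ref{riemann}. By the method of images, the heat trace over a thin cross-section is a Riemann sum over a fine lattice in $\R^{d-1}$, and the corresponding integral is a heat kernel on the line. This comparison is familiar from the parabolic term of the Selberg trace formula. For a single Laplacian it breaks down at small times. In the combination of degrees which defines torsion, however, the leading heat coefficient cancels and the odd part of the summand drops out. This gains a full power of $t$, and then the crudest error bound for Riemann sums suffices down to $t=0$. The rest is short: the spectral gap comes from a partition of unity, the harmonic forms are approximated by explicit closed forms, and the determinants on the line are read off from explicit solutions of an ordinary differential equation.

Besides \eqref{CM}, we quote strong acyclicity, Kostant's theorem, the multiplicativity of torsion, the Jost--Pais formula, and classical heat kernel estimates in bounded geometry. Each is stated where it is used. No result of \cite{MR}, \cite{ARS1} or \cite{ARS2} is used.

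Section~\ref{s:bundle} describes $E$ along the cusps. Section~\ref{s:double} introduces the double and proves the spectral gap. The analytic and Reidemeister torsions of the double are computed in \S\ref{s:analytic} and \S\ref{s:reid}, and compared in \S\ref{s:compare}. In \S\ref{s:three} we evaluate $c_\varrho$ for $d=3$. Throughout, $C$ and $c$ are positive constants which may change from line to line, and which do not depend on the time, the point, or the length of the neck.

\section{The canonical bundle along the cusps}\label{s:bundle}

Following \cite{MM}, give $V$ an inner product such that $\varrho(Y)^*=-\varrho(\vartheta Y)$ for all $Y\in\mathfrak g$. The metric $h_E$ on $E=\Gamma\backslash(G/K\times V)$ is $|v|_{gK}=|\varrho(g)^{-1}v|$. Put $D=d_E+d_E^*$ and $\Delta=D^2$. Under \eqref{hyp}, the bundle $E$ is strongly acyclic:
\begin{equation}\label{acyclic}
\Delta\ge c>0\quad\text{on }L^2(X;\Lambda^*T^*X\otimes E).
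\end{equation}
This is Kuga's lemma combined with a bound on Casimir eigenvalues of unitary representations of $G$; see \cite[Lemma~4.1]{BV} and \cite[\S7]{MP}.

Write the Iwasawa decomposition as $G=N\exp(\R H)K$, with $[H,Y]=Y$ for $Y$ in the abelian Lie algebra $\fn$ of $N$. In the coordinates $(r,y)\mapsto\exp(y)\exp(rH)K$, the hyperbolic metric is $dr^2+e^{-2r}|dy|^2$. This fixes an inner product on $\fn\cong\R^{2n}$. Let $\pi:G\to\SO_0(d,1)$ be the natural map.

\begin{assumption}\label{ass}
Every $\Gamma$-cuspidal parabolic subgroup $P$, with unipotent radical $N_P$, satisfies $\pi(\Gamma)\cap\pi(P)=\pi(\Gamma)\cap\pi(N_P)$.
\end{assumption}

This is the assumption of \cite{MR}. Its further clause, that $\ker\pi$ act on $V$ by $\pm1$, follows from Schur's lemma.

Choose one $P$ for each cusp, and conjugate by an element of $K$ so that $N_P=N$. Then $\Gamma\cap P$ acts by translations through a lattice $\Gamma_P\subset\fn$. The element translating by $\gamma$ acts on $V$ by $\chi_P(\gamma)\varrho(\exp\gamma)$, for a character $\chi_P:\Gamma_P\to\{\pm1\}$. Thus $Z$ is the union of the flat tori $T_P=\fn/\Gamma_P$, with metric $g_Z=|dy|^2$. Outside a compact set, $X$ is $[r_0,\infty)\times Z$ for some $r_0\ge0$. For $S\ge r_0$ we write $X(S)=X\setminus\{r>S\}$, which is a model for $\bX$. On $Z$ we always use the metrics belonging to $r=0$.

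Let $Y_j$ be an orthonormal basis of $\fn$, with dual basis $e^j$. On $\cC=\Lambda^*\fn^*\otimes V$ define
\[
d_\fn=\sum_je^j\wedge\otimes\,\varrho(Y_j),\qquad L=(d_\fn+d_\fn^*)^2,\qquad A=\varrho(H)+n-q\ \text{ in degree }q .
\]
The operator $A$ is self-adjoint and commutes with $d_\fn$, and hence with $d_\fn^*$ and $L$. Put $\cH=\ker L$, and for $b>0$ put
\[
V_{q,a,b}=\{v\in\cC^q: d_\fn^*v=0,\ Av=av,\ Lv=b^2v\}.
\]
Then
\begin{equation}\label{pairs}
\cC=\cH\oplus\bigoplus_{q,a,b}\big(V_{q,a,b}\oplus d_\fn V_{q,a,b}\big).
\end{equation}
Fix an orthonormal basis $\cB$ of homogeneous eigenvectors of $A$ and $L$ adapted to \eqref{pairs}, and let $\cB_0=\cB\cap\cH$. In a sum over basis vectors $v$, the letters $q$, $a$ and $b^2$ denote the degree of $v$ and its eigenvalues for $A$ and $L$.

Let $(k_1,\dots,k_{n+1})$ be the highest weight of $\varrho$, so that $k_1\ge\dots\ge k_n\ge|k_{n+1}|$. Condition \eqref{hyp} says that $k_{n+1}\neq0$. By Kostant's theorem \cite{Ko} (see \cite[\S6]{Pf} for this case), $A$ acts on $\cH^q$ by the scalar
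\[
\lambda_q=k_{q+1}+n-q\quad(q<n),\qquad \lambda_q=-\lambda_{2n-q}\quad(q>n).
\]
On $\cH^n$ it has the eigenvalues $\pm k_{n+1}$, with equal multiplicities. In particular, $A$ is invertible on $\cH$. The constants in Theorem~\ref{main} are those of \cite{MR}, namely
\begin{align}
\alpha_\varrho&=\frac12\sum_{q\ne n}(-1)^q(2q+1)\sign(q-n)\log(2|\lambda_q|)\dim\cH^q,\label{alpha}\\
\beta_\varrho&=\sum_{q,a}\sum_{b>0}(-1)^q\dim V_{q,a,b}\,\log\frac{a+\sqrt{a^2+b^2}}{b}.\label{beta}
\end{align}

We write $E$-valued forms on $T_P$ as $\varrho(\exp y)u(y)$, where $u:\fn\to\cC$ satisfies $u(y+\gamma)=\chi_P(\gamma)u(y)$. The differential becomes $d_f+d_\fn$, with $d_f=\sum e^j\wedge\pa_{y_j}$. On the Fourier mode $e^{i\xi(y)}$, its anticommutator with contraction by $Y\in\fn$ is $i\xi(Y)+\varrho(Y)$. As $\varrho(Y)$ is nilpotent, every mode $\xi\ne0$ is acyclic. The constant mode $\xi=0$ occurs exactly when $\chi_P=1$. We recover van Est's description of the harmonic forms on $Z$:
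\[
H^*(Z;E)\cong\cH(Z):=\bigoplus_{\chi_P=1}\cH .
\]
So $\kappa=\#\{P:\chi_P=1\}$. We split $\cH(Z)=\cH_+(Z)\oplus\cH_-(Z)$ according to the sign of $A$.

Finally, let $\phi:\R\to\R$ be smooth with $|\phi'|\le1$. We denote by $C_\phi$ the cylinder $\R\times Z$, equipped with the metric $dr^2+e^{-2\phi(r)}g_Z$, the flat bundle pulled back from $Z$, and the bundle metric $|e^{-\phi(r)\varrho(H)}u|$. For $\phi(r)=r$, the part $r\ge r_0$ is the union of the cusps of $X$. The norm of a form $\omega=u+dr\wedge u'$ on $C_\phi$ is given by
\begin{equation}\label{norm}
\|\omega\|^2=\int_\R\big(\|e^{-\phi A}u\|_Z^2+\|e^{-\phi A}u'\|_Z^2\big)\,dr .
\end{equation}
We call $e^{-\phi A}\omega$ the \emph{normalization} of $\omega$. Since $d_f$ lowers $A$ by one, the differential acts on normalized forms as
\begin{equation}\label{dE}
d_E=dr\wedge(\pa_r+\phi'A)+d_\fn+e^{\phi}d_f .
\end{equation}
The Fourier modes reduce $D$. On a constant mode, the complex is a sum of tensor products of complexes, one for each eigenvalue of $A$. Hence, for $v\in\cB$, the Laplacian acts on the coefficients of $v$ and of $dr\wedge v$ respectively by
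\begin{equation}\label{zero}
-\pa_r^2+a^2\phi'^2-a\phi''+b^2\qquad\text{and}\qquad-\pa_r^2+a^2\phi'^2+a\phi''+b^2 .
\end{equation}

\section{The double with a long neck}\label{s:double}

Fix an even smooth function $\psi$ with $|\psi'|\le1$ and $\psi(s)=-|s|$ for $|s|\ge1$. For large $R$, glue two copies of $(X(R),E)$ along their boundary. The coordinate $r$ extends over the \emph{neck} $[r_0,2R-r_0]\times Z$. We give the neck the metrics of $C_{\phi_R}$, where
\[
\phi_R(r)=R+\psi(r-R).
\]
The result is a closed oriented Riemannian manifold $M_R$ with a unimodular flat Hermitian bundle, still called $E$. It contains two isometric copies of $X(R-1)$.

In the variable $s=r-R$, the operators \eqref{zero} for $\phi_R$ do not depend on $R$. They are $S_a+b^2$ and $S_{-a}+b^2$, where
\[
D_a=\pa_s+a\psi',\qquad S_a=D_a^*D_a,\qquad S_{-a}=D_aD_a^* .
\]
The operator $S_a$ is a compactly supported perturbation of $S_a^0=-\pa_s^2+a^2$, so its essential spectrum is $[a^2,\infty)$. Its $L^2$ kernel is spanned by $e^{-a\psi}$ if $a<0$, and is zero otherwise.

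The next proposition is known from the theory of Eisenstein cohomology \cite{Ha}, \cite[\S8]{Pf}. It also follows directly from \eqref{acyclic}. Let $\iota:Z\to\bX$ be the inclusion and $\pr_-$ the projection of $\cH(Z)$ onto $\cH_-(Z)$.

\begin{proposition}\label{coh}
The map $\pr_-\circ\iota^*:H^*(\bX;E)\to\cH_-(Z)$ is an isomorphism.
\end{proposition}

\begin{proof}
By \eqref{acyclic}, every smooth closed $L^2$ form $\omega$ on $X$ is the differential of the smooth $L^2$ form $d_E^*\Delta^{-1}\omega$.

A class whose restriction to $Z$ is $v\in\cH_+(Z)$ has a representative equal to $v$ for large $r$. This representative is $L^2$ by \eqref{norm}, so the class vanishes. This proves injectivity.

Now let $v\in\cH_-(Z)$, and let $\eta(r)$ be a cutoff which vanishes near $r_0$ and equals $1$ for large $r$. Then $d_E(\eta v)=d_E\sigma$ for a smooth $L^2$ form $\sigma$, which is closed for large $r$. The harmonic part $w$ of $\sigma|_{\{r\}\times Z}$ is therefore independent of $r$ for large $r$. The harmonic projection commutes with $A$, so \eqref{norm} gives $\int^\infty\|e^{-rA}w\|^2dr<\infty$. Hence $w\in\cH_+(Z)$. The closed form $\eta v-\sigma$ has boundary class $v-w$, which proves surjectivity.
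\end{proof}

Let $\mu_\pm$ be graded orthonormal bases of $\cH_\pm(Z)$. Their elements are eigenvectors of $A$. For $v\in\mu_-$, let $x_v\in H^*(\bX;E)$ be the class with $\pr_-\iota^*x_v=v$. The bases in Theorem~\ref{main} are
\[
\mu_Z=\mu_-\cup\mu_+,\qquad \mu_X=\{x_v:v\in\mu_-\}.
\]
In \cite{MR}, the basis $\{\iota^*x_v\}\cup\mu_+$ is also used on $Z$. It differs from $\mu_Z$ by a unipotent matrix, so it gives the same torsion.

Since $\iota^*$ is injective, the Mayer--Vietoris sequence of $M_R$ shows that
\begin{equation}\label{muM}
\mu_M=\{p^*x_v:v\in\mu_-\}\cup\{\delta v:v\in\mu_+\}
\end{equation}
is a basis of $H^*(M_R;E)$. Here $p:M_R\to\bX$ is the folding map and $\delta$ is the connecting homomorphism. In each degree, therefore, $\ker\Delta$ has the same dimension as the $L^2$ kernel of the Laplacian on the constant modes of $C_{\phi_R}$. In total this dimension is $m=\kappa\dim\cH$.

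\begin{proposition}\label{gap}
There is $c>0$ such that, for all large $R$, the Laplacian of $M_R$ has no eigenvalue in $(0,c)$.
\end{proposition}

\begin{proof}
We use IMS localization. Choose $\eta_1,\eta_2$ with $\eta_1^2+\eta_2^2=1$ and $|d\eta_i|\le C/R$, such that $\eta_2$ is supported in the part of the neck where $\phi_R\ge R/3$, and $\eta_2=1$ where $\phi_R\ge2R/3$. Then
\[
\|Du\|^2\ge\|D\eta_1u\|^2+\|D\eta_2u\|^2-CR^{-2}\|u\|^2 .
\]
By \eqref{acyclic}, $\|D\eta_1u\|^2\ge c\|\eta_1u\|^2$.

Regard $\eta_2u$ as a form on $C_{\phi_R}$ and decompose it into Fourier modes. By \eqref{dE}, $D$ differs by a uniformly bounded operator from the sum $D_0$ of $dr\wedge\pa_r+e^{\phi_R}d_f$ and its adjoint. On the mode $\xi$ we have $D_0^2\ge e^{2\phi_R}|\xi|^2-e^{\phi_R}|\xi|$. For large $R$, the non-constant part $u'$ of $\eta_2u$ thus satisfies $\|Du'\|\ge\|u'\|$.

On the constant modes, $\Delta$ is independent of $R$. It has an $m$-dimensional kernel, and its essential spectrum is bounded below by $\min_{\cB}(a^2+b^2)>0$. So $\|D\eta_2u\|^2\ge c\|\eta_2u\|^2$ whenever $\eta_2u$ is orthogonal to this kernel.

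Altogether, $\|Du\|^2\ge c\|u\|^2$ on a subspace of codimension at most $m$. By the min-max principle, $M_R$ has at most $m$ eigenvalues below $c$. Its kernel already has dimension $m$.
\end{proof}

\section{Analytic torsion of the double}\label{s:analytic}

Let $Q$ be multiplication by the form degree, and let $\str$ be the trace weighted by $(-1)^Q$. On $Y=X$, $M_R$ or $C_\phi$, where from now on $\phi(r)=r$ or $\phi=\phi_R$, put
\[
k_Y(t,x)=\str\big(Qe^{-t\Delta}(x,x)\big),\qquad k_Y(t,r)=\int_{\{r\}\times Z}k_Y(t,x).
\]
The second integral is taken with the induced measure. Let $\Theta_R(t)$ be the integral of $k_{M_R}$ over $M_R$, and let $\Theta_X(t)$ be the regularized integral of $k_X$ over $X$. For a function $\theta$ with a suitable expansion at $t=0$, which converges exponentially as $t\to\infty$, set
\[
\cZ[\theta]=\frac12\frac d{ds}\Big|_{s=0}\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\big(\theta(t)-\theta(\infty)\big)\,dt .
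\]
Then $\log T(M_R;E)=\cZ[\Theta_R]$ and $\log T(X;E,g_X,h_E)=\cZ[\Theta_X]$.

It is convenient to have a single notation for errors. We write $e(t)=\bO(\eps)$ if
\[
e(t)=\sum_{j=0}^nc_jt^{-j-\frac12}+e_1(t),\qquad |c_j|\le C\eps,\qquad |e_1(t)|\le C\eps\,t^{1/4}e^{Ct}\quad\text{for all }t>0 .
\]
For example,
\begin{equation}\label{examples}
e^{-\ell^2/Ct}=\bO(e^{-\ell})\quad(\ell\ge1),\qquad e^{Ct}\min(\eps,\sqrt t)=\bO(\eps^{1/2}).
\end{equation}

We start with the finite propagation speed argument of \cite{CGT}. Put $\nu(x)=1$ on the copies of $X(r_0)$, and $\nu(x)=e^{2n\phi(r)}$ at the points of a cusp, neck or cylinder where $\phi(r)\ge r_0$. Only these points are considered below. The integral of $\nu$ over a cross-section $\{r\}\times Z$ is the constant $\vol(Z)$.

\begin{lemma}\label{local}
\textup{(a)} If $\Delta$ has no spectrum in $(0,c)$, then $|k_Y(t,x)-k_Y(\infty,x)|\le C\nu(x)e^{-ct}$ for $t\ge1$.

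\textup{(b)} Suppose that two of the spaces, $Y$ and $Y'$, coincide together with their bundles within distance $\ell\ge2$ of $x$. Then $|k_Y(t,x)-k_{Y'}(t,x)|\le C\nu(x)e^{-\ell^2/Ct}$ for all $t>0$.

The same bounds hold, with $\nu=1$, for the heat kernels of $S_a$ and $S^0_a$ on the diagonal.
\end{lemma}

\begin{proof}
The unit ball about $x$ is the image of a unit ball in the universal cover of $X$ or of $C_\phi$. That ball has uniformly bounded geometry, and counting lattice points shows that the projection is at most $C\nu(x)$-to-one on it. Elliptic regularity and the Sobolev inequality upstairs give $|u(x)|^2\le C\nu(x)\|(1+\Delta)^du\|^2$. By the spectral theorem,
\begin{equation}\label{sob}
\big|F(\sqrt\Delta)(x,x)\big|\le C\nu(x)\sup_{\lambda^2\in\operatorname{spec}\Delta}(1+\lambda^2)^{2d}|F(\lambda)| .
\end{equation}
This proves (a).

For (b), write $e^{-t\lambda^2}=(4\pi t)^{-1/2}\int e^{-s^2/4t}\cos(s\lambda)\,ds$. Split it as $F_1+F_2$ using a cutoff $\eta(s/\ell)$, where $\eta=1$ on $[-\frac14,\frac14]$ and $\eta=0$ outside $[-\frac12,\frac12]$. By finite propagation speed, $F_1(\sqrt\Delta)(x,x)$ is the same on $Y$ and $Y'$. Integration by parts gives $(1+\lambda^2)^{2d}|F_2(\lambda)|\le Ce^{-\ell^2/Ct}$, and \eqref{sob} applies. The proof on the line is identical.
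\end{proof}

Let $\theta_\phi(t,r)$ be the analogue of $k_Y$ for the operators \eqref{zero} on $L^2(\R,dr)$. Thus $\theta_{\phi_R}(t,R+s)$ equals
\begin{equation}\label{theta}
\theta(t,s):=\sum_{v\in\cB}(-1)^qe^{-tb^2}\big(q\,e^{-tS_a}(s,s)-(q+1)\,e^{-tS_{-a}}(s,s)\big).
\end{equation}
For $\phi(r)=r$, the pairs in \eqref{pairs} cancel, and $\theta_\phi(t,r)$ equals
\begin{equation}\label{theta0}
\theta_0(t):=-(4\pi t)^{-1/2}\sum_{v\in\cB_0}(-1)^qe^{-ta^2}.
\end{equation}
The next lemma is the key step.

\begin{lemma}\label{riemann}
Wherever $\phi(r)\ge0$, we have $k_{C_\phi}(t,r)=\kappa\,\theta_\phi(t,r)+\bO(e^{-\phi(r)/2})$.
\end{lemma}

\begin{proof}
Let $\cK_t$ be the heat kernel on the universal cover $\R\times\fn$. We write it in the $N$-invariant orthonormal frame obtained by applying $e^{\phi(A-n)}$ to the constant frame. The substitution $(r,y)\mapsto(r-r_1,e^{-\phi(r_1)}y)$ replaces $\phi$ by $\phi(r_1+\cdot)-\phi(r_1)$, whose derivatives are bounded independently of $r_1$ and $R$. So the cover, the bundle and the frame have uniformly bounded geometry.

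We may therefore use the following classical estimates \cite{CGT}, \cite[Chapter~2]{BGV}, in which $\rho$ denotes the distance. For all $t>0$,
\begin{equation}\label{gauss}
|\cK_t|+\sqrt t\,|\nabla\cK_t|\le Ct^{-d/2}e^{Ct-\rho^2/Ct}.
\end{equation}
For $t\le1$, for $\rho$ at most some fixed $\rho_0>0$, and for $J$ large enough,
\begin{equation}\label{param}
\cK_t=(4\pi t)^{-d/2}e^{-\rho^2/4t}\sum_{j=0}^Jt^ju_j+O(t)\quad\text{in }C^1 .
\end{equation}
Here the $u_j$ are smooth with bounded derivatives, and $u_0$ is the identity on the diagonal.

Fix $r$, put $\eps=e^{-\phi(r)}\le1$, and let $f$ be the even part of the function
\[
z\longmapsto\str\big(Q\,\cK_t(r,z/\eps;\,r,0)\big),\qquad z\in\fn .
\]
Since $\chi_P(-\gamma)=\chi_P(\gamma)$, the method of images gives
\begin{equation}\label{images}
k_{C_\phi}(t,r)=\sum_P\eps^{2n}\vol(T_P)\sum_{\gamma\in\Gamma_P}\chi_P(\gamma)f(\eps\gamma).
\end{equation}
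It also shows that the heat kernel on $y$-independent forms is $\int_\fn\cK_t(r,y;r',0)e^{-2n\phi(r')}dy$ with respect to $dr'$. Normalizing conjugates this kernel by a power of $e^{\phi}$, which does not affect the diagonal. Hence
\begin{equation}\label{integral}
\theta_\phi(t,r)=\int_\fn f(z)\,dz .
\end{equation}

We claim that
\begin{equation}\label{bound}
|f(z)|+\sqrt t\,|\nabla f(z)|\le Ce^{Ct}\,t\,(\sqrt t+|z|)^{-d}.
\end{equation}
The distance $\rho$ from $(r,0)$ to $(r,z/\eps)$ is even in $z$, and $\rho\le|z|\le\rho e^\rho$ because $|\phi'|\le1$. In particular $\rho\ge\frac12\log(1+|z|)$. If $t\ge1$ or $|z|\ge\rho_0$, the claim therefore follows from \eqref{gauss} and the inequality $e^{-\rho^2/Ct}\le e^{C't-2d\rho}$. (When $t\le1$ and $|z|\ge\rho_0$, use half of the Gaussian factor to absorb the negative power of $t$.)

In the remaining range we use \eqref{param}. The even part of $\str(Qu_0)$ takes at $z=0$ the value
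\[
\str Q=\dim V\sum_q(-1)^qq\binom dq=0 .
\]
Being even, it is then $O(|z|^2)$, with gradient $O(|z|)$. So the left side of \eqref{bound} is at most
\[
Ct^{-d/2}(t+|z|^2)e^{-|z|^2/Ct}+Ct ,
\]
which proves the claim.

Next let $\Gamma'\subset\fn$ be a fixed lattice, and consider the Riemann sum
\[
\Sigma(\Gamma')=\eps^{2n}\vol(\fn/\Gamma')\sum_{0\ne\gamma\in\Gamma'}f(\eps\gamma).
\]
Note that $\int_\fn(\sqrt t+|z|)^{-d}dz=C/\sqrt t$, since $\dim\fn=d-1$. We distinguish two cases.

If $\sqrt t\le\eps$, then \eqref{bound} gives $|\Sigma(\Gamma')|\le Ct/\eps\le C\sqrt t$ and $|\int f|\le C\sqrt t$.

If $\eps\le\sqrt t$, then $\sqrt t+|z|$ varies by a bounded factor on each cell of $\eps\Gamma'$. By the mean value theorem and \eqref{bound}, the full Riemann sum differs from $\int f$ by at most $Ce^{Ct}\eps$. The omitted term $\gamma=0$ is at most $Ce^{Ct}\eps(\eps/\sqrt t)^{d-2}\le Ce^{Ct}\eps$.

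In both cases,
\begin{equation}\label{error}
\Big|\Sigma(\Gamma')-\int_\fn f\Big|\le Ce^{Ct}\min(\eps,\sqrt t).
\end{equation}

We apply this to \eqref{images}. The terms with $\gamma\ne0$ add up to $\Sigma(\Gamma_P)$ if $\chi_P=1$. Otherwise they add up to $\Sigma(\ker\chi_P)-\Sigma(\Gamma_P)$, in which the two integrals cancel. By \eqref{integral}, \eqref{error} and \eqref{examples}, their total over all $P$ is $\kappa\theta_\phi(t,r)+\bO(\eps^{1/2})$. Finally, $f(0)=\bO(1)$ by \eqref{gauss} and \eqref{param}, because $d$ is odd. So the terms with $\gamma=0$ contribute $\bO(\eps^{2n})$.
\end{proof}

On the line, put
\[
\xi_a(t)=\Tr\big(e^{-tS_a}-e^{-tS_a^0}\big),\qquad\theta_\rel(t)=\int_\R\big(\theta(t,s)-\theta_0(t)\big)\,ds ,
\]
so that
\begin{equation}\label{thetarel}
\theta_\rel(t)=\sum_{v\in\cB}(-1)^qe^{-tb^2}\big(q\,\xi_a(t)-(q+1)\,\xi_{-a}(t)\big).
\end{equation}
Duhamel's formula gives $\xi_a(t)=O(\sqrt t)$ as $t\to0$. As $t\to\infty$, $\xi_a(t)$ converges exponentially to $\dim\ker S_a$. Indeed $\xi_0=0$, and for $a\neq0$ we apply Lemma~\ref{local}(a) on $|s|\le t$ and Lemma~\ref{local}(b) on $|s|\ge t$.

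\begin{proposition}\label{limit}
As $R\to\infty$,
\[
\log T(M_R;E)=2\log T(X;E,g_X,h_E)+\kappa\big(2R\,\cZ[\theta_0]+\cZ[\theta_\rel]\big)+o(1).
\]
\end{proposition}

\begin{proof}
Lemma~\ref{local}(b), with $\ell=r-r_0$, and Lemma~\ref{riemann} give $k_X(t,r)=\kappa\theta_0(t)+\bO(e^{-r/2})$ for $r\ge r_0+2$. Integrating over $r\ge S$, we get
\begin{equation}\label{ThetaX}
\Theta_X(t)=\int_{X(S)}k_X(t,x)\,dx-\kappa S\,\theta_0(t)+\bO(e^{-S/2}).
\end{equation}
Take $S$ to be a large multiple of $t$ and use \eqref{acyclic} and Lemma~\ref{local}(a). This shows that $\Theta_X(t)=O(e^{-ct})$ as $t\to\infty$.

Now cut $M_R$ into two copies of $X(R/2)$ and the middle part $|r-R|\le R/2$. Using Lemma~\ref{local}(b) with $\ell=R/3$, replace $k_{M_R}$ by $k_X$ on the first two pieces and by $k_{C_{\phi_R}}$ on the third. The total error is $\bO(Re^{-R/3})$. Lemma~\ref{riemann} then gives
\[
\Theta_R(t)=2\int_{X(R/2)}k_X(t,x)\,dx+\kappa\int_{-R/2}^{R/2}\theta(t,s)\,ds+\bO(e^{-R/4}).
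\]
By Lemma~\ref{local}(b) on the line, the last integral is $R\theta_0+\theta_\rel+\bO(e^{-R/2})$. Combining this with \eqref{ThetaX} for $S=R/2$, we find
\begin{equation}\label{small}
\cE_R:=\Theta_R-2\Theta_X-\kappa(2R\,\theta_0+\theta_\rel)=\bO(e^{-R/4}).
\end{equation}

The count of dimensions after \eqref{muM} shows that $\Theta_R(\infty)=\kappa\theta_\rel(\infty)$. Proposition~\ref{gap} and Lemma~\ref{local}(a) therefore give
\begin{equation}\label{large}
|\cE_R(t)|\le CRe^{-ct}\qquad(t\ge1).
\end{equation}
The expansion of $\cE_R$ at $t=0$ has no constant term. So $2\cZ[\cE_R]$ is the Hadamard finite part of $\int_0^\infty\cE_R(t)\,dt/t$. Split this integral at $t=\sqrt R$, and use \eqref{small} below that point and \eqref{large} above it. The result is
\[
|\cZ[\cE_R]|\le Ce^{C\sqrt R-R/4}+CRe^{-c\sqrt R}\longrightarrow0 .\qedhere
\]
\end{proof}

It remains to compute on the line. For $a\ne0$, put $I_a=\int_\R e^{2|a|\psi(s)}ds$. For the profile $-\log\cosh s$, the next formulas were found in \cite[\S2.2]{ARS2} and \cite[\S4]{MR}. We derive them from the classical Darboux relation between $S_a$ and $S_{-a}$.

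\begin{lemma}\label{jost}
We have
\begin{align*}
-2\cZ[\xi_a]&=\log I_a+\sign(a)\log(2|a|)&&(a\ne0),\\
\cZ[e^{-tb^2}\xi_{-a}]-\cZ[e^{-tb^2}\xi_a]&=\log\frac{a+\sqrt{a^2+b^2}}b&&(a\in\R,\ b>0).
\end{align*}
\end{lemma}

\begin{proof}
For $z>-a^2$, put $k=\sqrt{a^2+z}$. Let $u$ solve $(S_a+z)u=0$ with $u=e^{ks}$ for $s\le-1$. For $s\ge1$, $u$ is a combination of $e^{ks}$ and $e^{-ks}$. Let $J_a(z)$ be the coefficient of $e^{ks}$.

The Jost--Pais formula \cite{JP}, \cite[Chapter~5]{Si} states that, for $z>0$, $J_a(z)$ is the Fredholm determinant of $(S_a+z)(S_a^0+z)^{-1}$. Equivalently,
\[
\log J_a(z)=-\int_0^\infty e^{-tz}\xi_a(t)\frac{dt}t=-2\cZ[e^{-tz}\xi_a].
\]
The function $D_au$ is annihilated by $S_{-a}+z$. It equals $(k+a)e^{ks}$ for $s\le-1$, and its coefficient of $e^{ks}$ for $s\ge1$ is $(k-a)J_a(z)$. Hence
\begin{equation}\label{darboux}
(k+a)J_{-a}(z)=(k-a)J_a(z).
\end{equation}
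Since $(k+a)(k-a)=z$, taking $z=b^2$ gives the second formula.

For the first, note that $-2\cZ[e^{-tz}]=\log z$. Therefore
\[
-2\cZ[\xi_a]=\lim_{z\downarrow0}\big(\log J_a(z)-\dim\ker S_a\cdot\log z\big).
\]
For $a>0$ and $z=0$, the solution is $u(s)=2a\,e^{-a\psi(s)}\int_{-\infty}^se^{2a\psi}$. So $J_a(0)=2aI_a$. By \eqref{darboux}, $J_{-a}(z)/z\to I_a/(2a)$ as $z\downarrow0$.
\end{proof}

\begin{theorem}\label{analytic}
Put $B(R)=\frac\kappa2\sum_{v\in\cB_0}(-1)^q\log\big(I_ae^{2|a|R}\big)$. As $R\to\infty$,
\[
\log T(M_R;E)=2\log T(X;E,g_X,h_E)+\kappa(\alpha_\varrho+\beta_\varrho)+B(R)+o(1).
\]
\end{theorem}

\begin{proof}
We evaluate the terms of Proposition~\ref{limit}. From \eqref{theta0} and $\Gamma(-\frac12)=-2\sqrt\pi$, we get $2\cZ[\theta_0]=\sum_{v\in\cB_0}(-1)^q|a|$.

By \eqref{thetarel} and Lemma~\ref{jost}, a vector $v\in\cB_0$ contributes to $\cZ[\theta_\rel]$ the amount
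\[
\tfrac12(-1)^q\big(\log I_a-(2q+1)\sign(a)\log(2|a|)\big).
\]
The second terms cancel in degree $n$. In the other degrees $\sign(a)=\sign(n-q)$, so they add up to $\alpha_\varrho$.

A vector of $V_{q,a,b}$ and its partner in $d_\fn V_{q,a,b}$ together contribute $(-1)^qe^{-tb^2}(\xi_{-a}-\xi_a)$ to $\theta_\rel$. By Lemma~\ref{jost}, these pairs contribute $\beta_\varrho$ to $\cZ[\theta_\rel]$.
\end{proof}

\section{Reidemeister torsion of the double and of the boundary}\label{s:reid}

Torsions are computed from cellular cochains, using an orthonormal basis of $V$. In the convention of \eqref{CM}, a finite dimensional Hermitian complex with Laplacians $L_q$ and orthonormal harmonic bases has $\log\tau=-\frac12\sum(-1)^qq\log\det'L_q$, where $\det'$ is the product of the non-zero eigenvalues.

\begin{proposition}\label{milnor}
We have $\tau(M_R,E,\mu_M)\,\tau(Z,E,\mu_Z)=\tau(\bX,E,\mu_X)^2$.
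\end{proposition}

\begin{proof}
By the multiplicativity of torsion \cite[Theorem~3.2]{Mi}, the two sides differ by the torsion of the Mayer--Vietoris sequence. Use the basis $\{(x_v,x_v),(x_v,0)\}$ of $H^*(\bX;E)^{\oplus2}$ and the basis $\{\iota^*x_v\}\cup\mu_+$ of $H^*(Z;E)$. Both changes of basis have determinant $\pm1$. By \eqref{muM}, every arrow now sends each basis vector to a basis vector or to zero. The sequence therefore has torsion $1$.
\end{proof}

\begin{proposition}\label{torus}
We have $\tau(Z,E,\mu_Z)=1$.
\end{proposition}

\begin{proof}
We treat one torus at a time. Let $\gamma_1,\dots,\gamma_{2n}$ be a basis of $\Gamma_P$. The cochain complex of the standard cell structure on $T_P$ is the Koszul complex of the commuting operators $B_j=\chi_P(\gamma_j)\varrho(\exp\gamma_j)-1$.

If $\chi_P\ne1$, some $B_j$ is invertible. The complex is the cone of $B_j$ acting on the Koszul complex of the other operators. Its torsion is $|\det B_j|$ raised to the power $\sum_q(-1)^q\binom{2n-1}q=0$.

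Let $\chi_P=1$, and let $\gamma^j$ be the dual basis. Integration over cells is a chain map from the constant modes $(\cC,d_\fn)$ to the cochains. On $\gamma^I\otimes V$ it acts by the unipotent operator $\prod_{j\in I}\int_0^1\varrho(\exp s\gamma_j)\,ds$. So we may compute the torsion in $\cC$, with the basis given by the $\gamma^I$ and the basis of $V$. In degree $q$, the $L^2$ volume of this basis is $\vol(T_P)$ raised to the power
\[
\dim V\Big(\tfrac12\tbinom{2n}q-\tbinom{2n-1}{q-1}\Big).
\]
The alternating sum of these exponents is zero, so we may use an orthonormal basis instead. Thus $\log\tau=-\frac12\sum(-1)^qq\log\det'L_q$, where $L_q=L|_{\cC^q}$.

Choose $w\in K$ with $\Ad(w)H=-H$. Then $\sigma=\Ad(w)\circ\vartheta$ fixes $H$, so it restricts to an isometry of $\fn$. Moreover $\varrho(w)\varrho(Y)^*\varrho(w)^{-1}=-\varrho(\sigma Y)$. With $*$ the Hodge star of $\fn$, the unitary map $(\Lambda\sigma\circ*)\otimes\varrho(w)$ therefore sends $\cC^q$ to $\cC^{2n-q}$ and conjugates $d_\fn^*$ to $\pm d_\fn$. So $L_q$ and $L_{2n-q}$ are isospectral, and
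\[
\log\tau=-\frac n2\sum_q(-1)^q\log{\det}'L_q .
\]
This vanishes by \eqref{pairs}.
\end{proof}

\section{Comparison of the two torsions}\label{s:compare}

The only term of \eqref{CM} still to be computed is the volume of $\mu_M$.

\begin{proposition}\label{volume}
On $M_R$, we have $\sum_q(-1)^q\log\vol(\mu_M^q)=B(R)+o(1)$ as $R\to\infty$.
\end{proposition}

\begin{proof}
For $v\in\mu_Z$, let $e_v$ be the $L^2$ form supported on the neck whose normalization is
\[
e^{|a|\phi_R}v\quad\text{if }v\in\mu_-,\qquad\qquad e^{|a|\phi_R}dr\wedge v\quad\text{if }v\in\mu_+ .
\]
These forms are mutually orthogonal, and $\|e_v\|^2=I_ae^{2|a|R}+O(1)$. We approximate them by closed forms $\omega_v$.

For $v\in\mu_-$, choose once and for all a representative of $x_v$ on $X$ which equals $v+w$ for $r\ge r_0+1$, with $w\in\cH_+(Z)$. Let $\omega_v$ be its double, which represents $p^*x_v$. By \eqref{norm}, the contribution of $w$ has bounded norm.

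For $v\in\mu_+$, put $\omega_v=\eta(\phi_R)e^{2a\phi_R}dr\wedge v$. Here $\eta$ is a fixed cutoff which vanishes near $r_0$ and equals $1$ on $[r_0+1,\infty)$. This form is closed, and its class is $\pm m_v\,\delta v$, where
\[
m_v=\int\eta(\phi_R)e^{2a\phi_R}dr=\|e_v\|^2+O(1).
\]

In both cases $\|\omega_v-e_v\|=O(1)$. By \eqref{dE}, $d_E^*\omega_v$ vanishes where $\phi_R\ge r_0+1$, and elsewhere it does not depend on $R$. So $\|D\omega_v\|=O(1)$. By Proposition~\ref{gap}, the harmonic part $\omega_v'$ of $\omega_v$ satisfies $\|\omega_v'-e_v\|=O(1)$. Since $\|e_v\|\to\infty$, the Gram matrix of the forms $\omega_v'/\|e_v\|$ tends to the identity.

Up to $o(1)$, the class $p^*x_v$, of degree $q$, thus contributes $(-1)^q\log\|e_v\|$ to the sum. The class $\delta v$, of degree $q+1$, contributes $(-1)^{q+1}\log(\|e_v\|/m_v)$, which is again $(-1)^q\log\|e_v\|+o(1)$. Summing over $\mu_Z$ gives $B(R)+o(1)$.
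\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply \eqref{CM} to $M_R$ with the basis $\mu_M$. Substitute Theorem~\ref{analytic} on the left, and Propositions~\ref{milnor} and~\ref{volume} on the right. The terms $B(R)$ cancel, leaving
\[
2\log T(X;E,g_X,h_E)+\kappa(\alpha_\varrho+\beta_\varrho)=2\log\tau(\bX,E,\mu_X)-\log\tau(Z,E,\mu_Z)+o(1).
\]
Letting $R\to\infty$ gives \eqref{formula}. The last assertion is Proposition~\ref{torus}.
\end{proof}

\section{The three-dimensional case}\label{s:three}

Let $G=\operatorname{SL}(2,\C)$ and $V=\operatorname{Sym}^m\C^2$ with $m\ge1$, and identify $\fn$ with $\C$. There is an orthonormal basis $v_0,\dots,v_m$ of $V$ with
\[
\varrho(H)v_j=a_jv_j,\quad a_j=j-\tfrac m2,\qquad d_\fn v_j=\sqrt{(j+1)(m-j)}\;dz\otimes v_{j+1}.
\]
The spaces $\cH^0$ and $\cH^2$ are lines, and $\lambda_0=-\lambda_2=\frac m2+1$. So $\alpha_\varrho=2\log(m+2)$.

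Put $b_j^2=2(j+1)(m-j)$. Since $|dz|^2=2$, the non-zero spaces $V_{q,a,b}$ are $V_{0,a_j+1,b_j}=\C v_j$ and $V_{1,a_j,b_j}=\C\,d\bar z\otimes v_j$, for $0\le j<m$. Therefore
\[
c_\varrho=\log(m+2)+\frac12\sum_{j=0}^{m-1}\log\frac{a_j+1+\sqrt{(a_j+1)^2+b_j^2}}{a_j+\sqrt{a_j^2+b_j^2}} .
\]
After replacing $j$ by $m-1-j$, this is the constant of \cite[\S7]{MR}.

\end{document}
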